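\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ip}{\mathcal{I}_p}
\newcommand{\bI}{\overline{\mathcal{I}}_p}

\begin{document}

\title[Subspace concentration and $p$-affine dual curvature measures]{The subspace concentration condition and the Minkowski problem of $p$-affine dual curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<1$ and $n\ge2$, we solve the even Minkowski problem for the $p$-affine dual curvature measures of Lin and Wu: a non-zero finite even Borel measure on $S^{n-1}$ comes from an origin-symmetric convex body if and only if it satisfies the subspace concentration condition. For every $p\in(-\infty,0)\cup(0,1)$, this condition is shown to be sufficient without any symmetry assumption, provided that the origin may lie on the boundary of the solution. For $p<0$, we prove its necessity in the symmetric case for lines and hyperplanes, which settles the even problem in dimensions two and three. The main tool is a rearrangement inequality for real powers. It also yields the sharp $L_p$ Busemann intersection inequality for all $0<p<1$.
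\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the unit sphere are produced by a given construction on convex bodies. For the surface area measure, the answer is due to Minkowski, Aleksandrov and Fenchel-Jessen, see \cite{Schneider}. Lutwak \cite{Lutwak} raised the question for the $L_p$ surface area measures, and Huang-Lutwak-Yang-Zhang \cite{HLYZ} for the dual curvature measures.

The model for the affine problems of this kind is the log-Minkowski problem, which prescribes the cone-volume measure $V_K$. For a subspace $\xi\subset\R^n$, we abbreviate $\mu(\xi\cap\Sn)$ to $\mu(\xi)$. A non-zero finite Borel measure $\mu$ on $\Sn$ satisfies the {\it subspace concentration condition} if
\begin{equation}\label{SC}
\frac{\mu(\xi)}{\mu(\Sn)}\le\frac{\dim\xi}{n}\qquad\text{whenever } 0<\dim\xi<n,
\end{equation}
and every $\xi$ giving equality has a complementary subspace that also gives equality. B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ} proved that, among even measures, this condition characterizes the cone-volume measures of origin-symmetric convex bodies. Chen-Li-Zhu \cite{CLZ} showed that it remains sufficient for measures that are not even.

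Further affine measures were obtained by Cai-Leng-Wu-Xi \cite{CLWX} from the dual affine quermassintegrals. They proved existence for even data satisfying (\ref{SC}) strictly; non-even data for their measures are considered in \cite{JZ}. Lin-Wu \cite{LW} then differentiated the volume of the {\it $L_p$ intersection body} $\mathrm I_pK$, given for $p\in(-\infty,0)\cup(0,1)$ by
$$
\rho_{\mathrm I_pK}(u)=\Big(\frac{1-p}{2}\int_K|x\cdot u|^{-p}dx\Big)^{1/p},
$$
and arrived at the following measures. They assume that the origin is interior to $K$; we use the same formula when it lies on the boundary.

\begin{definition}
Let $p\in(-\infty,0)\cup(0,1)$ and let $K$ be a convex body containing the origin, with reverse radial Gauss image $\boldsymbol\alpha_K^*$. The $p$-affine dual curvature measure of $K$ assigns to a Borel set $\eta\subset\Sn$ the value
$$
\Ip(K,\eta)=\frac{1-p}{2|p|}\int_{\boldsymbol\alpha_K^*(\eta)}\rho_K^{n-p}(v)\int_{\Sn}|u\cdot v|^{-p}\rho_{\mathrm I_pK}^{n-p}(u)\,du\,dv .
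$$
\end{definition}

\noindent{\bf Affine Minkowski problem for $\Ip$} (\cite{LW}){\bf .} Which finite Borel measures on $\Sn$ have the form $\Ip(K,\cdot)$?

\medskip

The main theorem of \cite{LW} provides a solution when $\mu$ is even and all the inequalities (\ref{SC}) are strict. Our first theorem admits the equality cases and removes evenness. The functional $V(\mathrm I_pK)$ is not translation invariant, and we deal with the position of the origin by a minimax argument, see Lemmas \ref{Luniform} and \ref{Lapprox}.

\begin{theorem}\label{T1}
Let $p\in(-\infty,0)\cup(0,1)$, and let $\mu$ be a non-zero finite Borel measure on $\Sn$ satisfying the subspace concentration condition. Then $\mu=\Ip(K,\cdot)$ for some convex body $K$ containing the origin. If $\mu$ is even, $K$ can be chosen origin-symmetric.
\end{theorem}

One cannot require the origin to be interior in general, since $\delta_{e_1}+\dots+\delta_{e_n}$ satisfies the hypothesis and is concentrated on a hemisphere.

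Necessary conditions of subspace concentration type are known for cone-volume measures \cite{BLYZ,HL} and for dual curvature measures \cite{BHP}. Adapting the method of B\"or\"oczky-Henk-Pollehn \cite{BHP}, Lin-Wu \cite{LW} showed that, for $0<p<1$ and origin-symmetric $K$, a subspace $\xi$ carries less than the fraction $\dim\xi/(n-p)$ of $\Ip(K,\cdot)$. This does not match their sufficient condition, and they give no necessary condition for $p<0$. We determine the optimal constant and the extremal bodies.

\begin{theorem}\label{T2}
Let $K\subset\R^n$ be an origin-symmetric convex body and $\xi$ a subspace with $0<\dim\xi<n$. Suppose that $0<p<1$, or that $p<0$ and $\dim\xi\in\{1,n-1\}$. Then
$$
\frac{\Ip(K,\xi\cap\Sn)}{\Ip(K,\Sn)}\le\frac{\dim\xi}{n}.
$$
Equality holds if and only if $K=(K\cap\xi^\perp)+(K\cap\xi'^{\perp})$ for some subspace $\xi'$ complementary to $\xi$. In that case equality holds for $\xi'$ as well.
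\end{theorem}

Theorems \ref{T1} and \ref{T2} together give the following characterization.

\begin{theorem}\label{T3}
Let $0<p<1$ and $n\ge2$, or let $p<0$ and $n\in\{2,3\}$. A non-zero finite even Borel measure on $\Sn$ is the $p$-affine dual curvature measure of an origin-symmetric convex body if and only if it satisfies the subspace concentration condition.
\end{theorem}

We have not decided whether Theorem \ref{T2} holds for $p<0$ and $2\le\dim\xi\le n-2$. This is the only thing missing from Theorem \ref{T3} for the remaining pairs $(n,p)$.

For $0<p<1$, the difficulty in Theorem \ref{T2} is that $V(\mathrm I_pK)$ involves the power $n/p$ of an integral over $K$. An integer power can be expanded and treated by the method of Brascamp-Lieb-Luttinger \cite{BLL}. Lemma \ref{Lkey} treats real powers. It also gives the following inequality, which Adamczak-Paouris-Pivovarov-Simanjuntak \cite{APPS} proved when $n/p$ is an integer.

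\begin{corollary}\label{Cor}
Let $0<p<1$, let $K\subset\R^n$ be a compact set of positive volume, and let $B_K$ be the ball of the same volume centered at the origin. Then $V(\mathrm I_pK)\le V(\mathrm I_pB_K)$.
\end{corollary}

\section{Preliminaries}

Throughout, $n\ge2$ and $p\in(-\infty,0)\cup(0,1)$. We write $o$ for the origin, $B^n$ for the unit ball, $\omega_n$ for its volume, $V_k$ for $k$-dimensional volume, $V=V_n$, and $s_+=\max\{s,0\}$. The orthogonal projection of $K$ onto $\xi$ is $K|\xi$. Standard facts on convex bodies can be found in \cite{Schneider}.

\subsection{Convex bodies and radial Gauss images}
Let $\K_*^n\supset\K_o^n\supset\K_e^n$ be the classes of convex bodies that contain $o$, that contain $o$ in their interiors, and that are origin-symmetric. For $K\in\K_*^n$, let $h_K$ and $\rho_K$ be the support and radial functions, and let
$$
\boldsymbol\alpha_K^*(\eta)=\{v\in\Sn:\ \rho_K(v)\,v\cdot u=h_K(u)\text{ for some }u\in\eta\}.
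$$
For almost every $v$ with $\rho_K(v)>0$, the boundary point $\rho_K(v)v$ has a unique outer unit normal, denoted by $\alpha_K(v)$. The cone-volume measure is $V_K(\eta)=\frac1n\int_{\boldsymbol\alpha_K^*(\eta)}\rho_K^n\,dv$. For $\varphi\in\operatorname{GL}(n)$, the image of a measure $\mu$ under $v\mapsto\varphi v/|\varphi v|$ is denoted by $\varphi\mu$.

Given a proper subspace $\xi\neq\{o\}$, we write points of $\R^n$ as pairs in $\xi\times\xi^\perp$. If $f\ge0$ is measurable and homogeneous of degree $-n$, then
\begin{equation}\label{slice}
\int_{\Sn}f(u)\,du=\int_{\Sn\cap\xi^\perp}\int_\xi f(a,b)\,da\,db ,
\end{equation}
because both sides equal $nV(\{f\ge1\})$. Here $db$ is counting measure if $\dim\xi^\perp=1$.

We shall use two known results. The first is that $V_K$ satisfies the subspace concentration condition for every $K\in\K_e^n$ \cite{BLYZ}. The second is Ball's theorem (\cite{Ball}; see \cite[Section 2.5]{BGVV} for non-even functions): if $f$ is an integrable log-concave function with $f(o)>0$, then $x\mapsto\int_0^\infty f(sx)\,ds$ has convex superlevel sets.

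\subsection{The normalized measure}
For $K\in\K_*^n$ put
\begin{gather*}
N_K(u)=\int_K|x\cdot u|^{-p}dx,\qquad J(K)=\int_{\Sn}N_K(u)^{n/p}du,\qquad F(K)=\frac{p}{n(n-p)}\log J(K),\\
w_K(x)=\frac{1}{(n-p)J(K)}\int_{\Sn}|x\cdot u|^{-p}N_K(u)^{n/p-1}du .
\end{gather*}
Thus $J(K)$ is a constant multiple of $V(\mathrm I_pK)$. In polar coordinates,
\begin{equation}\label{polar}
N_K(u)=\frac1{n-p}\int_{\Sn}|v\cdot u|^{-p}\rho_K^{n-p}(v)\,dv .
\end{equation}
Hence $\Ip(K,\Sn)=n(n-p)V(\mathrm I_pK)/|p|$, and the probability measure $\bI(K,\cdot)=\Ip(K,\cdot)/\Ip(K,\Sn)$ is given by
\begin{equation}\label{normalized}
\int_{\Sn}f\,d\bI(K,\cdot)=\int_{\{\rho_K>0\}}f(\alpha_K(v))\,\rho_K^{n-p}(v)\,w_K(v)\,dv .
\end{equation}
The total mass is homogeneous in $K$ of degree $n(n-p)/p\ne0$, so it is enough to prescribe $\bI(K,\cdot)$. Since $N_{\varphi K}(u)=|\det\varphi|N_K(\varphi^tu)$, we have
\begin{equation}\label{GL}
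F(\varphi K)=F(K)+\tfrac1n\log|\det\varphi|,\qquad\varphi\in\operatorname{GL}(n).
\end{equation}

\begin{lemma}\label{Lcont}
If $K_l\to K$ in $\K_*^n$, then $N_{K_l}\to N_K$ uniformly on $\Sn$, $F(K_l)\to F(K)$, and $\bI(K_l,\cdot)\to\bI(K,\cdot)$ weakly.
\end{lemma}

\begin{proof}
As $p<1$, the functions $x\mapsto|x\cdot u|^{-p}$, $u\in\Sn$, are uniformly integrable on each ball. So $N_K$ is continuous and positive on $\Sn$, and $N_{K_l}\to N_K$ uniformly. It follows that $F(K_l)\to F(K)$ and that $w_{K_l}\to w_K$ uniformly on $\Sn$.

Let $\Gamma$ be the open convex cone generated by $\operatorname{int}K$. If $v\notin\overline\Gamma$, then $\rho_{K_l}(v)\to0=\rho_K(v)$. If $v\in\Gamma$, then $sv\in\operatorname{int}K$ for $0<s<\rho_K(v)$, so again $\rho_{K_l}(v)\to\rho_K(v)$. Limits of outer normals are outer normals, so $\alpha_{K_l}(v)\to\alpha_K(v)$ for almost every $v\in\Gamma$. Since $\partial\Gamma\cap\Sn$ is a null set, dominated convergence in (\ref{normalized}) completes the proof.
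\end{proof}

\section{Variation formulas and uniform estimates}

The computation in \cite[Section 3]{LW} applies to any radial perturbation.

\begin{lemma}\label{Lvar}
Let $K,L_t\in\K_o^n$ for small $t>0$. Suppose that the quotients $(\rho_{L_t}-\rho_K)/t$ are uniformly bounded and converge almost everywhere to $g\rho_K$ as $t\to0^+$. Then
$$
\lim_{t\to0^+}\frac{F(L_t)-F(K)}t=\int_{\Sn}g\,\rho_K^{n-p}w_K\,dv .
$$
\end{lemma}

\begin{proof}
By (\ref{polar}), the quotients $(N_{L_t}(u)-N_K(u))/t$ are uniformly bounded and tend to $\int|v\cdot u|^{-p}g\rho_K^{n-p}dv$. Now apply the chain rule, dominated convergence and Fubini's theorem.
\end{proof}

For the Wulff shapes of $h_Ke^{tf}$, with $f$ continuous, one has $g=f\circ\alpha_K$ \cite{HLYZ}. Differentiating (\ref{GL}) along these families gives, as in \cite[Section 4]{LW},
\begin{equation}\label{contra}
\bI(\varphi K,\cdot)=\varphi^{-t}\,\bI(K,\cdot),\qquad\varphi\in\operatorname{GL}(n).
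\end{equation}
By Lemma \ref{Lcont}, this extends from $\K_o^n$ to $\K_*^n$.

For $K\in\K_o^n$ and a subspace $\xi$ of dimension $k\in\{1,\dots,n-1\}$, define
\begin{gather}
K_\lambda=\{(y,z)\in\xi\times\xi^\perp:\ y\in K|\xi,\ (\lambda y,z)\in K\},\label{Klambda}\\
\delta_p(K,\xi)=\frac kn-\bI(K,\xi),\qquad\delta_0(K,\xi)=\frac kn-\frac{V_K(\xi)}{V(K)}.\nonumber
\end{gather}

\begin{lemma}\label{Ldeficit}
With this notation,
$$
\delta_p(K,\xi)=\lim_{\lambda\to1^-}\frac{F(K_\lambda)-F(K)}{1-\lambda},\qquad
\delta_0(K,\xi)=\lim_{\lambda\to1^-}\frac{V(K_\lambda)-V(K)}{nV(K)(1-\lambda)} .
$$
\end{lemma}

\begin{proof}
Let $Z=(K|\xi)\times\xi^\perp$. The map $(y,z)\mapsto(\lambda y,z)$ sends $K_\lambda$ onto $K\cap\lambda Z$, so $F(K_\lambda)=F(K\cap\lambda Z)-\frac kn\log\lambda$. The radial function of $K\cap\lambda Z$ is $\min\{\rho_K,\lambda\rho_Z\}$. Moreover $\rho_Z\ge\rho_K$, with equality exactly on $\boldsymbol\alpha_K^*(\xi\cap\Sn)$. Apply Lemma \ref{Lvar} with $t=1-\lambda$ and with $-g$ the indicator function of this set. The same computation with $V=\frac1n\int\rho^n$ gives the second formula.
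\end{proof}

The next lemma compensates for the lack of translation invariance.

\begin{lemma}\label{Luniform}
There is $C_0=C_0(n,p)$ such that
\begin{align}
\big|F(K)-\tfrac1n\log V(K)\big|&\le C_0&&\text{for }K\in\K_*^n,\label{FV}\\
\int_{\Sn}\log\frac{h_{K-z}}{h_K}\,d\bI(K,\cdot)&\le C_0&&\text{for }K\in\K_o^n,\ z\in\operatorname{int}K.\label{transl}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{GL}) and (\ref{contra}), both left sides are invariant under $\operatorname{GL}(n)$. By John's theorem, we may assume that $K$ lies in $2nB^n$ and contains a ball of radius $1$. Such bodies form a compact subset of $\K_*^n$. By Lemma \ref{Lcont}, $N_K$ is then bounded above and below on $\Sn$ by positive constants depending only on $n$ and $p$. This gives (\ref{FV}), and also $w_K(x)\le C|x|^{-p}$.

Let $\nu_K$ denote the outer unit normal of $\partial K$. Transferring (\ref{normalized}) to $\partial K$, we get
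$$
\int_{\Sn}\frac{h_{K-z}}{h_K}\,d\bI(K,\cdot)=\int_{\partial K}w_K(x)\,(x-z)\cdot\nu_K(x)\,d\mathcal H^{n-1}(x)\le4nC\int_{\partial K}|x|^{-p}d\mathcal H^{n-1}(x).
$$
Monotonicity of surface area gives $\mathcal H^{n-1}(\partial K\cap sB^n)\le n\omega_ns^{n-1}$. Since $p<1\le n-1$, the last integral is bounded in terms of $n$ and $p$. Jensen's inequality now yields (\ref{transl}).
\end{proof}

\section{The Minkowski problem via a minimax argument}\label{Sminimax}

In this section, $\mu$ is a probability measure satisfying the subspace concentration condition.

Among the decompositions $\R^n=\xi_1\oplus\dots\oplus\xi_m$ into non-zero subspaces whose union carries $\mu$, choose one with $m\ge1$ maximal. Put $k_i=\dim\xi_i$ and $S_i=\xi_i\cap\Sn$. By (\ref{SC}), $\mu(S_i)=k_i/n$ for every $i$. Moreover,
\begin{equation}\label{strict}
\mu(\zeta)<\frac{\dim\zeta}{n}\qquad\text{for all subspaces }\{o\}\ne\zeta\subsetneq\xi_i .
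\end{equation}
Indeed, in the case of equality $\mu$ would be carried by $\zeta\cup\zeta'$ for a complement $\zeta'$ of $\zeta$, and $\xi_i=\zeta\oplus(\zeta'\cap\xi_i)$ would refine the decomposition. In view of (\ref{contra}), we may and do assume that the $\xi_i$ are mutually orthogonal coordinate subspaces.

Let $\mathcal M$ be the set of probability measures $\nu$ on $\Sn$ with $\nu(S_i)=k_i/n$ for all $i$, equipped with the weak topology. Let $\mathcal P$ be the set of bodies $K=K^1+\dots+K^m\in\K_o^n$ with $K^i\subset\xi_i$. For $K\in\mathcal P$ we have $\bI(K,\cdot)\in\mathcal M$. This is trivial for $m=1$, and for $m\ge2$ it follows from Lemma \ref{Ldeficit}, since $K_\lambda=K$ when $\xi=\xi_i$. Define
$$
\Phi_\nu(K)=F(K)-\int_{\Sn}\log h_K\,d\nu .
$$

The following entropy estimate uses the spherical partitions of \cite{BLYZ,BLYZZ}. We need it uniformly in the measure.

\begin{lemma}\label{Lentropy}
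There are a neighborhood $U$ of $\mu$ in $\mathcal M$ and constants $\kappa,C_1>0$ such that, for every $\nu\in U$ and every $K\in\mathcal P$ with centroid $o$,
$$
\Phi_\nu(K)\le C_1-\kappa\sum_{i=1}^m\log\frac{\operatorname{diam}K^i}{V_{k_i}(K^i)^{1/k_i}}\le C_1 .
$$
\end{lemma}

\begin{proof}
There are $U$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{tube}
\nu\{v\in S_i:\operatorname{dist}(v,\zeta)\le\kappa\}\le\frac{\dim\zeta}n-\kappa
\end{equation}
for all $\nu\in U$, all $i$ and all $\{o\}\ne\zeta\subsetneq\xi_i$. Otherwise, (\ref{tube}) would fail along sequences $\nu_l\to\mu$, $\kappa_l\to0$ and $\zeta_l\to\zeta$, with $i$ and $\dim\zeta_l$ fixed. Every closed neighborhood of $\zeta\cap\Sn$ would then have $\mu$-measure at least $\dim\zeta/n$, contrary to (\ref{strict}).

Fix $i$ and write $k=k_i$. Since $K^i$ has centroid $o$, we have $K^i\subset k(K^i\cap-K^i)$. By John's theorem, there is a centered ellipsoid $Q\subset\xi_i$ with $Q\subset K^i\subset k^{3/2}Q$. Let $a_1\le\dots\le a_k$ be its semi-axes, with directions $u_1,\dots,u_k$. For $v\in S_i$, let $j(v)$ be the largest $j$ with $|v\cdot u_j|\ge\kappa/\sqrt k$. Then $h_K(v)\ge\kappa a_{j(v)}/\sqrt k$. If $j(v)\le j<k$, then $v$ is within distance $\kappa$ of $\operatorname{span}\{u_1,\dots,u_j\}$. Hence, by (\ref{tube}),
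\begin{align*}
\int_{S_i}\log a_{j(v)}\,d\nu(v)&=\frac kn\log a_1+\sum_{j=1}^{k-1}\nu\{v\in S_i:j(v)>j\}\log\frac{a_{j+1}}{a_j}\\
&\ge\frac kn\log a_1+\sum_{j=1}^{k-1}\Big(\frac{k-j}n+\kappa\Big)\log\frac{a_{j+1}}{a_j}
=\frac1n\log(a_1\cdots a_k)+\kappa\log\frac{a_k}{a_1}.
\end{align*}
Up to factors depending only on $k$, the volume $V_k(K^i)$ is at most $a_1\cdots a_k$, and $\operatorname{diam}K^i/V_k(K^i)^{1/k}$ is at most $a_k/a_1$. Summing over $i$ and using (\ref{FV}) gives the first inequality. The second holds because $V_k(K^i)\le(\operatorname{diam}K^i)^k$.
\end{proof}

Next we construct approximate solutions. The argument is a finite-dimensional form of the saddle point method \cite{Rabinowitz}, with Cerami's weight on the gradient. For a topological approach to the discrete dual Minkowski problem, see \cite{Monahan}.

\begin{lemma}\label{Lapprox}
There is $C_2=C_2(n,p)$ with the following property. Let $\nu\in U$ have finite support containing $\pm e_1,\dots,\pm e_n$, and let $0<\varepsilon\le1$. Then there is a polytope $P\in\mathcal P$, origin-symmetric if $\nu$ is even, such that $\nu'=\bI(P,\cdot)$ satisfies
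$$
\|\nu'-\nu\|_{\mathrm{TV}}\le\varepsilon\qquad\text{and}\qquad\Phi_{\nu'}(P)\ge-C_2 .
$$
\end{lemma}

\begin{proof}
Write $\nu=\sum_{j=1}^M\nu_j\delta_{v_j}$ with distinct $v_j$ and $\nu_j>0$. For $t\in\R^M$, put
$$
P(t)=\{x:x\cdot v_j\le e^{t_j}\text{ for all }j\}\in\mathcal P,\qquad\Phi(t)=F(P(t))-\sum_j\nu_jt_j .
$$
We have $1/\rho_{P(t)}(u)=\max_je^{-t_j}u\cdot v_j$. For almost every $u$, the maximum is attained at a single $j$, and $\alpha_{P(t)}(u)=v_j$. Lemmas \ref{Lvar} and \ref{Lcont} therefore show that $\Phi$ is of class $C^1$, with
\begin{equation}\label{grad}
\partial_j\Phi(t)=\bI(P(t),\{v_j\})-\nu_j .
\end{equation}
Since $h_{P(t)}(v_j)\le e^{t_j}$, Lemma \ref{Lentropy} gives
\begin{equation}\label{ceiling}
\Phi(t)\le\Phi_\nu(P(t))\le C_1\qquad\text{if $P(t)$ has centroid $o$.}
\end{equation}

The polytope $P_0=P(0)$ satisfies $B^n\subset P_0\subset[-1,1]^n$. For $z\in\operatorname{int}P_0$, let $\gamma(z)=(\log(1-z\cdot v_j))_{j}$, so that $P(\gamma(z))=P_0-z$. By (\ref{FV}),
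$$
\Phi(\gamma(z))\ge c:=\tfrac1n\log\omega_n-C_0-\log(1+\sqrt n),
$$
and $\Phi(\gamma(z))\to+\infty$ as $z\to\partial P_0$.

Let $E=\R^M$ if $\nu$ is not even. If $\nu$ is even, let $E$ be the subspace on which $t_j=t_{j'}$ whenever $v_{j'}=-v_j$; then $P(t)$ is origin-symmetric and $\nabla\Phi(t)\in E$ for $t\in E$. Put $\varepsilon'=\varepsilon/\sqrt M$. We claim that some $t\in E$ satisfies
\begin{equation}\label{cerami}
\Phi(t)\ge c,\qquad(1+|t|)\,|\nabla\Phi(t)|\le\varepsilon' .
\end{equation}

Suppose not, and let $A=\{t\in E:\Phi(t)\ge c\}$. Near each point of $A$, some constant vector $X\in E$ satisfies $X\cdot\nabla\Phi>1$ and $|X|<(1+|t|)/\varepsilon'$. By a partition of unity, there is a smooth vector field $X$ on $E$ that satisfies the second inequality everywhere and the first one on $A$. Its flow $\chi_s$ exists for all times, and
$$
\Phi(\chi_s(t))\ge\Phi(t)+s\qquad\text{for }t\in A,\ s\ge0 .
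$$
If $\nu$ is even, this contradicts (\ref{ceiling}), because $0\in A$.

If $\nu$ is not even, choose $\theta<1$ so close to $1$ that the centroid $z_0$ of $P_0$ is interior to $\theta P_0$ and $\Phi\circ\gamma\ge C_1+1$ on $\partial(\theta P_0)$. For $z\in\theta P_0$, let
$$
\widetilde\gamma(z)=\chi_{s(z)}(\gamma(z)),\qquad s(z)=\big(C_1+1-\Phi(\gamma(z))\big)_+ .
$$
Then $\Phi\circ\widetilde\gamma\ge C_1+1$. The centroid of $P(\widetilde\gamma(z))$ is continuous in $z$ and equals $z_0-z$ on $\partial(\theta P_0)$. By Brouwer's theorem it vanishes somewhere, which again contradicts (\ref{ceiling}). The claim follows.

Take $P=P(t)$ with $t$ as in (\ref{cerami}). By (\ref{grad}), $\sum_j|\nu'(\{v_j\})-\nu_j|\le\varepsilon$, and
$$
\Phi_{\nu'}(P)\ge F(P)-\sum_j\nu'(\{v_j\})\,t_j=\Phi(t)-t\cdot\nabla\Phi(t)\ge c-1 .
$$
So $C_2=1-c$ has the required property.
\end{proof}

\section{Solutions to the affine Minkowski problem}

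\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\mu$ is as in Section \ref{Sminimax}, and we must find $K$ with $\bI(K,\cdot)=\mu$. Choose finitely supported measures $\nu_l\in U$ converging to $\mu$, whose supports contain $\pm e_1,\dots,\pm e_n$, and which are even if $\mu$ is. Lemma \ref{Lapprox}, with $\varepsilon=1/l$, gives $P_l\in\mathcal P$ such that
$$
\nu_l':=\bI(P_l,\cdot)\to\mu\qquad\text{and}\qquad\Phi_{\nu_l'}(P_l)\ge-C_2 .
$$
Let $z_l$ be the centroid of $P_l$. By (\ref{FV}) and (\ref{transl}),
$$
\Phi_{\nu_l'}(P_l-z_l)\ge\Phi_{\nu_l'}(P_l)-3C_0\ge-C_2-3C_0 .
$$
For large $l$ we have $\nu_l'\in U$. So Lemma \ref{Lentropy} shows that the ratios $\operatorname{diam}P_l^i/V_{k_i}(P_l^i)^{1/k_i}$ are bounded.

Dilate each summand $P_l^i$ about $o$ so that it has unit $k_i$-dimensional volume. By (\ref{contra}), this does not change $\nu_l'$, which is carried by $S_1\cup\dots\cup S_m$. The resulting bodies contain $o$, have volume $1$ and are uniformly bounded. By the Blaschke selection theorem, a subsequence converges to some $K\in\K_*^n$, and $\bI(K,\cdot)=\mu$ by Lemma \ref{Lcont}. If $\mu$ is even, all the $P_l$ are origin-symmetric, and so is $K$.
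\end{proof}

\section{A rearrangement inequality for real powers}

For integer $r$, the next lemma follows by expanding the power and applying the Brunn-Minkowski inequality as in \cite{BLL}. That method extends to integrands whose mixed differences of all orders are non-negative \cite{BH}, which is not the case for non-integer powers. We show that in $\R^k$ only the orders up to $k+1$ matter. We verify an identity on exponentials and absorb a determinant by adding two Gaussian variables. This device comes from Royen's proof of the Gaussian correlation inequality \cite{Royen}; a related shift of the dimension by two occurs in \cite{BC}.

\begin{lemma}\label{Lkey}
Let $k\ge1$ be an integer and $r\ge k$ a real number. Let $(\Omega,\sigma)$ be a finite measure space, and let $y:\Omega\to\R^k$ and $\beta:\Omega\to\R$ be measurable. Let $\psi:\Omega\times\R\to[0,\infty)$ be bounded and measurable, with each $\psi(\omega,\cdot)$ continuous, even, and non-increasing on $[0,\infty)$. Then
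$$
t\mapsto\int_{\R^k}\Big(\int_\Omega\psi\big(\omega,\,a\cdot y(\omega)+t\beta(\omega)\big)\,d\sigma(\omega)\Big)^rda\in[0,\infty]
$$
is non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to prove this with $da$ replaced by $d\gamma(a)=e^{-\varepsilon|a|^2}da$, for each fixed $\varepsilon>0$.

{\it Step 1: an identity.} Fix $y_1,\dots,y_M\in\R^k$ and $\beta_1,\dots,\beta_M\in\R$. For a bounded continuous function $G$ on $[0,\infty)^M$, put
\begin{align*}
L_t(G)&=\int_{\R^k}G\Big(\big((a\cdot y_i+t\beta_i)^2\big)_{i=1}^M\Big)\,d\gamma(a),\\
\widetilde L_t(G)&=\int_{(\R^k)^3}G\Big(\big((a\cdot y_i+t\beta_i)^2+(a'\cdot y_i)^2+(a''\cdot y_i)^2\big)_{i=1}^M\Big)\,d\gamma(a)\,d\gamma(a')\,d\gamma(a'').
\end{align*}
For $\tau\in[0,\infty)^M$, let $G_\tau(x)=e^{-\tau\cdot x}$ and
$$
A=\varepsilon I_k+\sum_i\tau_i\,y_iy_i^t,\qquad
\Delta(\tau)=\det\begin{pmatrix}A&\sum_i\tau_i\beta_iy_i\\ \sum_i\tau_i\beta_iy_i^t&\sum_i\tau_i\beta_i^2\end{pmatrix}.
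$$
Completing the square, we find
$$
L_t(G_\tau)=\frac{\pi^{k/2}}{\sqrt{\det A}}\exp\Big(-t^2\,\frac{\Delta(\tau)}{\det A}\Big),\qquad
\widetilde L_t(G_\tau)=\frac{\pi^k}{\det A}\,L_t(G_\tau).
$$
Therefore $\frac d{dt}L_t(G_\tau)=-2t\pi^{-k}\Delta(\tau)\widetilde L_t(G_\tau)$.

The $(k+1)\times(k+1)$ matrix that defines $\Delta$ equals
$$
\varepsilon\sum_{j=1}^k(e_j,0)\otimes(e_j,0)+\sum_{i=1}^M\tau_i\,(y_i,\beta_i)\otimes(y_i,\beta_i).
$$
By the Cauchy-Binet formula, $\Delta(\tau)=\sum_Sc_S\prod_{i\in S}\tau_i$, where $S$ runs over the subsets of $\{1,\dots,M\}$ with $1\le|S|\le k+1$, and the coefficients $c_S\ge0$ do not depend on $\tau$. Writing $\partial_S=\prod_{i\in S}\partial_i$, we obtain for $0\le t_0\le t_1$
\begin{equation}\label{identity}
L_{t_0}(G)-L_{t_1}(G)=\frac2{\pi^k}\sum_Sc_S\int_{t_0}^{t_1}\widetilde L_t\big((-1)^{|S|}\partial_SG\big)\,t\,dt
\end{equation}
whenever $G=G_\tau$. By linearity, (\ref{identity}) holds for $G(x)=H(e^{-x_1},\dots,e^{-x_M})$ with $H$ a polynomial. For $G$ of this form,
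$$
(-1)^{|S|}\partial_SG(x)=(\partial_SH)(e^{-x_1},\dots,e^{-x_M})\prod_{i\in S}e^{-x_i}.
$$
Since $\gamma$ is finite, polynomial approximation in the $C^{k+1}$ norm extends (\ref{identity}) to every $H$ that is smooth in a neighborhood of $[0,1]^M$.

{\it Step 2: finite sums.} Let $g_1,\dots,g_M$ be polynomials that are positive and non-decreasing on $[0,1]$, and let $H(s)=(\sum_ig_i(s_i))^r$. For $|S|\le k+1\le r+1$,
$$
\partial_SH(s)=r(r-1)\cdots(r-|S|+1)\Big(\sum_ig_i(s_i)\Big)^{r-|S|}\prod_{i\in S}g_i'(s_i)\ge0 .
$$
By (\ref{identity}), the function
\begin{equation}\label{finite}
t\mapsto\int_{\R^k}\Big(\sum_{i=1}^M\psi_i(a\cdot y_i+t\beta_i)\Big)^rd\gamma(a)
\end{equation}
is non-increasing on $[0,\infty)$ when $\psi_i(c)=g_i(e^{-c^2})$. Any continuous even $\psi_i\ge0$ that is non-increasing on $[0,\infty)$ has the form $g(e^{-c^2})$, with $g\ge0$ continuous and non-decreasing on $[0,1]$. The Bernstein polynomials of $g$ are non-negative and non-decreasing, and converge to $g$ uniformly. After adding small positive constants to them, we conclude that (\ref{finite}) is non-increasing for all such $\psi_i$.

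{\it Step 3: integrals.} We may assume that $\sigma$ is a probability measure. Let $\omega^1,\omega^2,\dots$ be independent with law $\sigma$. Apply Step 2 to $y_i=y(\omega^i)$, $\beta_i=\beta(\omega^i)$ and $\psi_i=\psi(\omega^i,\cdot)/M$, and take expectations. For fixed $a$ and $t$, the sum in (\ref{finite}) converges almost surely to the corresponding integral over $\Omega$ as $M\to\infty$. Bounded convergence completes the proof.
\end{proof}

For $0<p<1$ we shall apply Lemma \ref{Lkey} with $r=n/p>n$ and with the functions
$$
\psi_\ell(c)=\int_{-\ell}^{\ell}|c+s|^{-p}ds .
$$
They are continuous, even, non-increasing on $[0,\infty)$, and uniformly bounded for bounded $\ell$.

\begin{proof}[Proof of Corollary \ref{Cor}]
The functional $J$ is defined for bounded measurable sets. As in Lemma \ref{Lcont}, it is continuous under convergence in measure of subsets of a fixed ball. Suitable iterated Steiner symmetrals of $K$ converge in measure to $B_K$ \cite{BLL}. So it suffices to show that Steiner symmetrization in a direction $e$ does not decrease $J$. Symmetrization does not increase the volume of symmetric differences, so we may assume that $K$ is a finite union of boxes having an edge parallel to $e$.

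We use the sliding procedure of \cite{BLL}. Over each $y\in e^\perp$, the set $K$ consists of finitely many disjoint closed intervals $[\beta_j(y)-\ell_j(y),\beta_j(y)+\ell_j(y)]$, and only finitely many configurations occur. We have
$$
N_K(a,\pm e)=\int_{K|e^\perp}\sum_j\psi_{\ell_j(y)}\big(a\cdot y\pm\beta_j(y)\big)\,dy .
$$
Replace every $\beta_j$ by $t\beta_j$, and decrease $t$ from $1$ until either $t=0$ or two intervals over the same point touch. By (\ref{slice}) and Lemma \ref{Lkey} with $k=n-1$, the value of $J$ does not decrease. Merge the touching intervals and repeat. The Steiner symmetral is reached after finitely many steps.
\end{proof}

\section{Necessity of the subspace concentration condition}

In this section, $K\in\K_e^n$, $\xi$ is a subspace of dimension $k\in\{1,\dots,n-1\}$, and $D=K|\xi$. The bodies $K_\lambda$ are given by (\ref{Klambda}), and we write $\delta_p=\delta_p(K,\xi)$ and $\delta_0=\delta_0(K,\xi)$. Recall that $\delta_0\ge0$. In each case of Theorem \ref{T2} we shall prove that
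\begin{equation}\label{goal}
\delta_p\ge0,\qquad\text{and}\qquad\delta_p=0\ \text{ implies }\ \delta_0=0 .
\end{equation}
By (\ref{contra}) and its analogue for $V_K$, both $\delta_p$ and $\delta_0$ are unchanged by the shears $(y,z)\mapsto(y,z+Ty)$, where $T:\xi\to\xi^\perp$ is linear.

\begin{proposition}\label{P1}
Let $0<p<1$. There is $c>0$, independent of $\lambda$, such that
$$
J(K_\lambda)-J(K)\ge c\,\big(V(K_\lambda)-V(K)\big)\ge0,\qquad0\le\lambda\le1 .
$$
Consequently (\ref{goal}) holds.
\end{proposition}

\begin{proof}
Let $r=n/p$ and $K\subset RB^n$. Fix a unit vector $b\in\xi^\perp$, and put
$$
f(y,s)=V_{n-k-1}\big(\{z\in\xi^\perp:(y,z)\in K,\ z\cdot b=s\}\big),\qquad(y,s)\in\xi\times\R,
$$
where $V_0$ is counting measure. The function $f$ is bounded, even and compactly supported. By the Brunn-Minkowski inequality, its superlevel sets are convex. Fubini's theorem gives
$$
N_{K_\lambda}(a,b)=\int_D\int_\R|a\cdot y+s|^{-p}f(\lambda y,s)\,ds\,dy,\qquad V(K_\lambda)=\int_D\int_\R f(\lambda y,s)\,ds\,dy .
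$$

Let $\Omega$ be the bounded set of all $(y,h)\in D\times(0,\infty)$ for which the interval $\{s:f(y,s)>h\}$ has positive length. Denote this length by $2\ell(y,h)$ and the midpoint by $\beta(y,h)$. Both are measurable, since $2\ell$ and $2\ell\beta$ are the integrals of $1$ and $s$ over the interval. If $|s|<\ell$, then the origin-symmetric convex set $\{f>h\}$ contains $(y,\beta+s)$ and $-(y,\beta-s)$. Hence it contains $(\lambda y,\lambda\beta+s)$. It follows that, for $y\in D$,
\begin{equation}\label{minorant}
f_\lambda(y,s):=V_1\big(\{h:(y,h)\in\Omega,\ |s-\lambda\beta(y,h)|<\ell(y,h)\}\big)\le f(\lambda y,s).
\end{equation}
Moreover $\int_D\int_\R f_\lambda=\int_\Omega2\ell=V(K)$, and $f_1=f$ almost everywhere. Set
$$
\widetilde N_\lambda(a)=\int_D\int_\R|a\cdot y+s|^{-p}f_\lambda(y,s)\,ds\,dy=\int_\Omega\psi_{\ell(y,h)}\big(a\cdot y+\lambda\beta(y,h)\big)\,dy\,dh .
$$
Since $r>k$, Lemma \ref{Lkey} yields
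\begin{equation}\label{usekey}
\int_\xi\widetilde N_\lambda(a)^rda\ge\int_\xi\widetilde N_1(a)^rda=\int_\xi N_K(a,b)^rda .
\end{equation}

If $y\in D$ and $f(\lambda y,s)>0$, then $|a\cdot y+s|^{-p}\ge\theta(a):=(R(1+|a|))^{-p}$. By (\ref{minorant}),
$$
\widetilde N_\lambda(a)\ge\theta(a)V(K),\qquad N_{K_\lambda}(a,b)-\widetilde N_\lambda(a)\ge\theta(a)\big(V(K_\lambda)-V(K)\big)\ge0 .
$$
The convexity of $x\mapsto x^r$ now gives
$$
N_{K_\lambda}(a,b)^r\ge\widetilde N_\lambda(a)^r+\frac{r\,V(K)^{r-1}}{R^n(1+|a|)^n}\big(V(K_\lambda)-V(K)\big).
$$
Integrate over $a$, use (\ref{usekey}), and then integrate over $b$. By (\ref{slice}), this proves the asserted inequality. Lemma \ref{Ldeficit} turns it into $\delta_p\ge c'\delta_0$ with $c'>0$, and (\ref{goal}) follows.
\end{proof}

For $p<0$ the kernel $|s|^{-p}$ increases with $|s|$, and the preceding argument does not apply. We treat hyperplanes and lines by other means.

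\begin{proposition}\label{P2}
If $p<0$ and $k=n-1$, then (\ref{goal}) holds.
\end{proposition}

\begin{proof}
Identify $\xi^\perp$ with $\R$, and let $K\cap\xi^\perp=[-\rho,\rho]$. A supporting hyperplane of $K$ at $(o,\rho)$ has an equation $z+Ty=\rho$. After a shear, we may therefore assume that $K\subset\{|z|\le\rho\}$. Then $(y,z)\in K$ implies $(o,z)\in K$, so $K\subset K_\lambda$ for $0\le\lambda\le1$.

The functions $N_{K_\lambda}\ge N_K$ are uniformly bounded on $\Sn$, the exponent $n/p$ is negative, and $K$ contains a neighborhood of $o$. Hence there are positive constants $c_1,c_2,c_3$, independent of $\lambda$, with
$$
J(K)-J(K_\lambda)\ge c_1\int_{\Sn}(N_{K_\lambda}-N_K)\,du=c_2\int_{K_\lambda\setminus K}|x|^{-p}dx\ge c_3\big(V(K_\lambda)-V(K)\big).
$$
Now $F$ is a negative multiple of $\log J$, so Lemma \ref{Ldeficit} gives $\delta_p\ge c'\delta_0$ with $c'>0$.
\end{proof}

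\begin{proposition}\label{P3}
If $p<0$ and $k=1$, then $\lambda\mapsto J(K_\lambda)$ is even and convex on $[-1,1]$, and (\ref{goal}) holds.
\end{proposition}

\begin{proof}
Put $q=-p$ and $r=n/q$. Identify $\xi$ with $\R$ and write $D=[-d,d]$. Let $K(y)=\{z:(y,z)\in K\}$ and $A(y)=V_{n-1}(K(y))$. The function $J(K_\lambda)$ is even because $K_{-\lambda}$ is a reflection of $K_\lambda$.

Fix a unit vector $b\in\xi^\perp$, and define
$$
G(y,c)=\int_{K(y)}(c+b\cdot z)_+^q\,dz,\qquad X(\lambda,a)=\int_0^dG(\lambda y,ay)\,dy\qquad(|\lambda|\le1,\ a\in\R).
$$
Since $K(-y)=-K(y)$, we have
\begin{equation}\label{split}
N_{K_\lambda}(a,b)=2X(\lambda,a)+2X(-\lambda,-a).
\end{equation}
The function $G$ is positive near the origin, and it is log-concave on $\R^2$ by Pr\'ekopa's theorem on marginals. Apply Ball's theorem to
$$
(t,y,c)\mapsto1_{[-d,d]}(t)\,1_{[-L,L]}(c)\,G(y,c)
$$
at the points $(1,\lambda,a)$, with $L$ arbitrarily large. This shows that the superlevel sets of $X$ are convex.

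For fixed $\lambda$, the function $X(\lambda,\cdot)$ is continuous, positive and strictly increasing. It tends to $0$ at $-\infty$, and
$$
\lim_{a\to\infty}a^{-q}X(\lambda,a)=W(\lambda):=\int_0^dy^qA(\lambda y)\,dy>0 .
$$
Let $a_\lambda:(0,\infty)\to\R$ be its inverse. For each $s>0$, the function $\lambda\mapsto a_\lambda(s)$ is convex, because its epigraph is $\{X\ge s\}$. Also $s^{-1/q}a_\lambda(s)\to W(\lambda)^{-1/q}$ as $s\to\infty$.

The set $\{a:X(\lambda,a)<s,\ X(-\lambda,-a)<t\}$ is an interval of length
$$
\ell_\lambda(b,s,t)=\big(a_\lambda(s)+a_{-\lambda}(t)\big)_+ ,
$$
which is convex in $\lambda$. For $x_1,x_2>0$ we have
$$
(x_1+x_2)^{-r}=r(r+1)\int_{x_1}^\infty\int_{x_2}^\infty(s+t)^{-r-2}\,dt\,ds .
$$
Combining this with (\ref{slice}) and (\ref{split}), we obtain
\begin{equation}\label{Jconvex}
J(K_\lambda)=\frac{r(r+1)}{2^r}\int_{\Sn\cap\xi^\perp}\int_0^\infty\int_0^\infty\frac{\ell_\lambda(b,s,t)}{(s+t)^{r+2}}\,dt\,ds\,db .
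\end{equation}
Thus $J(K_\lambda)$ is convex. Being even, it is non-decreasing on $[0,1]$, and $\delta_p\ge0$ by Lemma \ref{Ldeficit}.

Suppose that $\delta_p=0$. Then the left derivative of $J(K_\lambda)$ at $1$ vanishes, so $J(K_\lambda)$ is constant on $[-1,1]$. By (\ref{Jconvex}), there is a $b$ for which the non-negative continuous function $\ell_1+\ell_{-1}-2\ell_0$ of $(s,t)$ vanishes identically. Take $s=t\to\infty$. Since $W$ is even, we get $W(1)=W(0)$. But $A(y)\le A(0)$ by Brunn's theorem, so $A$ is constant almost everywhere on $D$. Hence $V(K_\lambda)=V(K)$ for $0<\lambda\le1$, and $\delta_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{P1}, \ref{P2} and \ref{P3}, statement (\ref{goal}) holds in every case of the theorem. This proves the inequality.

If equality holds, then $\delta_0=0$. Since $V_K$ satisfies the subspace concentration condition, it is carried by $\xi\cup\xi'$ for some subspace $\xi'$ complementary to $\xi$. By (\ref{normalized}), $\Ip(K,\cdot)$ is absolutely continuous with respect to $V_K$. Hence $\bI(K,\xi')=1-k/n$, which is equality for $\xi'$. The surface area measure of $K$ is also carried by $\xi\cup\xi'$, and a convex body is the intersection of its supporting half-spaces with normals in the support of that measure. Therefore
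$$
K=\{x:x\cdot v\le h_K(v)\text{ for all }v\in(\xi\cup\xi')\cap\Sn\}=(K\cap\xi^\perp)+(K\cap\xi'^\perp).
$$

Conversely, suppose that $K$ has this form. After a shear we may assume that $\xi'^\perp=\xi$. Then $K_\lambda=K$ for $0\le\lambda\le1$, and $\delta_p=0$ by Lemma \ref{Ldeficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency is contained in Theorem \ref{T1}. Necessity follows from Theorem \ref{T2}, since for $n\le3$ every non-zero proper subspace is a line or a hyperplane.
\end{proof}

\end{document}
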